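\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oP}{\overline{\mathcal{P}}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sm}{\mathsf{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
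\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A Steinberg formula for higher Verlinde categories in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Steinberg tensor product theorem for the higher Verlinde categories $\Ver_{p^n}(G)$ of a simply connected semisimple group, in every characteristic. The earlier proof, for $p \geq 2h-4$, uses consequences of Donkin's tilting module conjecture, which is false in general. We also show that Donkin's tensor product formula for tilting modules always holds up to negligible summands.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

In this paper we classify the simple objects of the higher Verlinde categories of a semisimple algebraic group, and we show that they factor along the $p$-adic digits of their labels. No assumption is made on the characteristic $p$. The result covers cases in which the indecomposable projective objects do not factor in this way, and cases in which simple modules of the group do not give simple objects of the category.

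\subsection{Higher Verlinde categories and Donkin's conjecture}
\label{ss:intro-Ver}

We first describe these categories and what is known about their simple objects.

Let $G$ be a simply connected semisimple group over an algebraically closed field $\bk$ of characteristic $p>0$, and let $h$ be the largest Coxeter number of its simple factors. Write $\bX^+$ for the set of dominant weights and $\bX_r \subset \bX^+$ for the subset of $p^r$-restricted weights. Let $L(\lambda)$ and $T(\lambda)$ be the simple and the indecomposable tilting module of highest weight $\lambda$. With $\rho$ the half sum of the positive roots and $w_\circ$ the longest element of the Weyl group, we put
\[
\sigma_r := (p^r-1)\rho, \qquad \St_r := L(\sigma_r), \qquad
\lambda^{[r]} := 2\sigma_r + w_\circ\lambda \quad (\lambda \in \bX_r).
\]

The Verlinde category $\Ver_p(G)$ is the semisimplification of the category $\Tilt(G)$ of tilting modules; see~\cite{gk,gm,eo}. Its simple objects are the images of the $T(\nu)$ with $\nu$ in
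\[
\Lambda := \{\nu \in \bX^+ \mid p \nmid \dim T(\nu)\}.
\]
For $p \geq h$ this is the set of weights in the open fundamental alcove.

Benson--Etingof--Ostrik~\cite{beo} and Coulembier~\cite{cou} extended $\Ver_p(\mathrm{SL}_2)$ to a chain of symmetric tensor categories $\Ver_{p^n}$. These are central to the structure theory of symmetric tensor categories in characteristic $p$; see~\cite{cf} for recent work. Their simple objects satisfy a Steinberg formula~\cite{beo}. Newton~\cite{new} introduced the analogous categories $\Ver_{p^n}(G)$ for other groups. The projective objects of $\Ver_{p^{r+1}}(G)$ come from the tilting modules that are projective over the Frobenius kernel $G_r$. Those modules are the subject of the following conjecture.

\begin{conj}[Donkin's tilting module conjecture, \cite{don}]
\label{conj:TMC}
For $\lambda \in \bX_r$, the restriction of $T(\lambda^{[r]})$ to $G_r$ is the projective cover of $L(\lambda)$.
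\end{conj}

The conjecture implies Donkin's formula
\begin{equation}
\label{eqn:Donkin}
T(\lambda^{[r]}) \otimes T(\nu)^{(r)} \cong T(\lambda^{[r]}+p^r\nu)
\qquad (\lambda \in \bX_r,\ \nu \in \bX^+),
\end{equation}
where $(-)^{(r)}$ is the $r$-th Frobenius twist. By~\cite{kn} it also implies that $\St_r \otimes L(\lambda)$ is tilting for $\lambda \in \bX_r$. From these two statements Newton deduces a Steinberg formula in $\Ver_{p^n}(G)$~\cite[Theorem~1(3)]{new}.

Conjecture~\ref{conj:TMC} holds for $p \geq 2h-4$~\cite{bnps3}, but it fails in general~\cite{bnps2}. There are counterexamples in every irreducible type other than $\mathrm{A}_n$ and $\mathrm{B}_2$, and the survey~\cite{bnps4} poses the case $p \geq h$ as a conjecture. This leaves the question of whether the Steinberg formula survives when $p<2h-4$.

\subsection{The Steinberg formula}

We answer this question positively. Set $\Pi_r := \bX_r + p^r\Lambda$, and for $\mu=\lambda+p^r\nu$ with $\lambda \in \bX_r$ and $\nu \in \Lambda$ set
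\[
P_r(\mu) := T(\lambda^{[r]}+p^r\nu).
\]
The definition of $\Ver_{p^{r+1}}(G)$ for arbitrary $p$ is given in~\S\ref{ss:V}. The Frobenius twist induces a tensor functor $\Fr : \Ver_{p^r}(G) \to \Ver_{p^{r+1}}(G)$.

\begin{thm}
\label{thm:intro}
Let $p$ be any prime. The simple objects of $\Ver_{p^{r+1}}(G)$ are parametrized by $\Pi_r$, in such a way that the projective cover of the simple object $\sL_r(\mu)$ is the image of $P_r(\mu)$. For $r \geq 1$ and $\lambda \in \bX_1$ the functor
\[
\sL_r(\lambda) \otimes \Fr(-) : \Ver_{p^r}(G) \to \Ver_{p^{r+1}}(G)
\]
is fully faithful, and it sends $\sL_{r-1}(\mu)$ to $\sL_r(\lambda+p\mu)$ for every $\mu \in \Pi_{r-1}$.
\end{thm}

Along the way we obtain the following unconditional form of~\eqref{eqn:Donkin}.

\begin{cor}
\label{cor:intro}
Let $p$ be any prime, $r \geq 1$, $\lambda \in \bX_r$ and $\nu \in \bX^+$. Then
\[
T(\lambda^{[r]}) \otimes T(\nu)^{(r)} \cong T(\lambda^{[r]}+p^r\nu) \oplus N,
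\]
where $N$ is a direct sum of modules $T(\mu^{[r]}+p^r\eta)$ with $\mu \in \bX_r$, $\eta \in \bX^+$ and $p \mid \dim T(\eta)$.
\end{cor}

The proof does not try to transport $L(\lambda)$ to the Verlinde category. We use instead the character by which the $G_1$-endomorphisms of a suitable tilting module act on the unique copy of $L(\lambda)$ in its $G_1$-socle. This character is a split morphism of tilting modules, so its kernel and image are preserved by any additive functor. It produces a simple object, in the same way as a simple module over a corner algebra $eAe$ produces a simple $A$-module~\cite[\S 6.2]{green}. Rigidity then gives full faithfulness and the simplicity of the tensor products. Finally, two opposite triangularity properties identify the projective covers.

\begin{rmk}
\begin{enumerate}
\item
We need the tensor structure on $\Ver_{p^n}(G)$ for small $p$ too, so we include a construction. It follows the approach through splitting objects of~\cite{beo,cou,new}. The splitting property is obtained by adapting a Perron--Frobenius argument of Kildetoft--Mackaay--Mazorchuk--Zimmermann~\cite{kmmz}.
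\item
The object $\sL_r(\lambda)$ is the image of $L(\lambda)$ if $\lambda \in \bX_r$ and Conjecture~\ref{conj:TMC} holds. The same is true for any $p$ if $r$ is large compared with $\lambda$; see Proposition~\ref{prop:comparison}. It is not true in general, as we show in~\S\ref{ss:example}.
\item
We do not decide for which $p<2h-4$ Conjecture~\ref{conj:TMC} holds, and we do not compute the module $N$ in Corollary~\ref{cor:intro}.
\end{enumerate}
\end{rmk}

\subsection{Contents}

Section~\ref{sec:tilting} collects the facts on tilting modules that we need, all of which are essentially classical. Section~\ref{sec:categories} defines the Verlinde categories as abelian categories and introduces some exact functors between them. Section~\ref{sec:Steinberg} contains the proofs of Theorem~\ref{thm:intro} and Corollary~\ref{cor:intro}.

\section{Tilting modules and Frobenius kernels}
\label{sec:tilting}

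\subsection{Morphisms over Frobenius kernels}

We keep the notation of~\S\ref{ss:intro-Ver}, and regard $G$ as a split group over $\mathbb{F}_p$. All modules are finite-dimensional. For $s \geq 0$ and $M,N \in \Rep(G)$, the group $G_s$ acts trivially on $\Hom_{G_s}(M,N)$. We can therefore form the $G$-module
\[
\sH_s(M,N) := \Hom_{G_s}(M,N)^{(-s)},
\]
whose space of invariants is $\Hom_G(M,N)$. For $s \leq r$ there are natural isomorphisms
\begin{gather}
\label{eqn:H1}
\sH_s(M \otimes Y^*,N) \cong \sH_s(M,N \otimes Y), \qquad
\sH_s(M,N \otimes Y^{(s)}) \cong \sH_s(M,N) \otimes Y, \\
\label{eqn:H2}
\sH_r(M \otimes Y^{(s)},N) \cong \sH_{r-s}(Y,\sH_s(M,N)).
\end{gather}

The category $\Tilt(G)$ is closed under tensor products, duals and direct summands~\cite[Chapter~II.E]{jan}. The module $\St_s$ is tilting and self-dual, hence a direct summand of $\St_s^{\otimes 3}$. We have $\St_r \cong \St_s \otimes \St_{r-s}^{(s)}$. We will also use the following two facts, for which see~\cite[\S II.3.19 and \S\S II.10.4--10.5]{jan}.
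\begin{enumerate}
\item[(S1)]
Every $G$-module $M$ is the direct sum of $\St_s \otimes \sH_s(\St_s,M)^{(s)}$, embedded by evaluation, and a $G$-submodule having no $G_s$-composition factor $\St_s$.
\item[(S2)]
The module $\St_s \otimes Y^{(s)}$ is tilting if and only if $Y$ is tilting.
\end{enumerate}
In particular, $\sH_s(\St_s,-)$ preserves tilting modules.

\subsection{Two classes of modules}

Let $\cP_s \subset \Tilt(G)$ be the full subcategory of direct summands of modules $\St_s \otimes T$ with $T$ tilting. Its objects are projective over $G_s$. By~\cite[Lemma~II.E.8]{jan}, its indecomposable objects are the $T(\kappa)$ with $\kappa \in \sigma_s+\bX^+$. As in~\cite{new}, we also consider the full subcategory $\cA_s \subset \Rep(G)$ of modules $Y$ such that $\St_s \otimes Y$ is tilting. Note that $\cP_0=\cA_0=\Tilt(G)$.

\begin{lem}
\label{lem:classes}
Let $0 \leq s \leq r$.
\begin{enumerate}
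\item
\label{it:cl1}
The category $\cA_r$ contains $\Tilt(G)$ and is closed under tensor products, duals and direct summands. The category $\cP_r$ is closed under duals and under tensoring with objects of $\cA_r$.
\item
\label{it:cl2}
If $Y \in \cA_{r-s}$ then $Y^{(s)} \in \cA_r$. If $P \in \cP_s$ and $Q \in \cP_{r-s}$ then $P \otimes Q^{(s)} \in \cP_r$.
\item
\label{it:cl3}
If $P \in \cP_s$ and $Y \in \cA_r$ then $\sH_s(P,Y) \in \cA_{r-s}$. If $P \in \cP_r$ then $\sH_s(P,\bk) \in \cP_{r-s}$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:cl1} For $Y,Y' \in \cA_r$, the module $\St_r \otimes Y \otimes Y'$ is a summand of $\St_r \otimes (\St_r \otimes Y) \otimes (\St_r \otimes Y')$, so it lies in $\cP_r$. This gives both claims on tensor products. The other claims are clear.

\eqref{it:cl2} The module $\St_r \otimes Y^{(s)} \cong \St_s \otimes (\St_{r-s} \otimes Y)^{(s)}$ is tilting by (S2). The module $P \otimes Q^{(s)}$ is a summand of $\St_r \otimes T \otimes T'^{(s)}$ for some tilting modules $T,T'$, so it lies in $\cP_r$ by~\eqref{it:cl1}.

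\eqref{it:cl3} For the first claim we may take $P=\St_s \otimes T$. Then $\St_{r-s} \otimes \sH_s(P,Y)$ is a summand of
\[
\sH_s(\St_s^{\otimes 3} \otimes T, Y \otimes \St_{r-s}^{(s)}) \cong \sH_s(\St_s, \St_s \otimes T^* \otimes \St_r \otimes Y),
\]
which is tilting. For the second claim, use $\sH_s(\St_r \otimes T,\bk) \cong \St_{r-s} \otimes \sH_s(\St_s,T^*)$.
\end{proof}

\subsection{Restricted weights}
\label{ss:restricted}

Fix $s \geq 1$. For $\lambda \in \bX_s$ we set
\[
B_\lambda := \St_s \otimes T(\sigma_s+w_\circ\lambda) \in \cP_s.
\]
This module has highest weight $\lambda^{[s]}$. We write $\hgt(\lambda)$ for the pairing of a weight $\lambda$ with the sum of the positive coroots.

\begin{lem}
\label{lem:triangular}
Let $\lambda,\mu \in \bX_s$. The $G$-modules $\sH_s(B_\lambda,L(\mu))$ and $\sH_s(L(\mu),B_\lambda)$ are dual to each other, and every composition factor $L(\gamma)$ of the first satisfies $p^s\gamma \leq \mu-\lambda$. Both modules are isomorphic to $\bk$ if $\mu=\lambda$. Both vanish if $\mu \neq \lambda$ and $\hgt(\mu) \leq \hgt(\lambda)$.
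\end{lem}

\begin{proof}
Put $M=L(\mu) \otimes T(\sigma_s-\lambda)$. Since $T(\sigma_s+w_\circ\lambda)^* \cong T(\sigma_s-\lambda)$, the two modules are $\sH_s(\St_s,M)$ and $\sH_s(M,\St_s)$. By (S1) they are dual, and the multiplicity of $L(\gamma)$ in the first is $[M : L(\sigma_s+p^s\gamma)]$. All weights of $M$ are at most $\sigma_s+\mu-\lambda$, and this weight has multiplicity one. A composition factor $L(\gamma)$ therefore satisfies $p^s\gamma \leq \mu-\lambda$, so that
\[
\hgt(\mu)-\hgt(\lambda) \geq p^s\hgt(\gamma) \geq 0.
\]
Equality throughout forces $\gamma=0$ and $\mu=\lambda$. In that case the multiplicity is one.
\end{proof}

As $\lambda$ runs over $\bX_s$, the weight $\lambda^{[s]}$ runs over $\sigma_s+\bX_s$. Hence for $r \geq s$ every $\kappa \in \sigma_r+\bX^+$ has a unique expression
\begin{equation}
\label{eqn:kappa}
\kappa=\lambda^{[s]}+p^s\nu \qquad \text{with $\lambda \in \bX_s$ and $\nu \in \sigma_{r-s}+\bX^+$.}
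\end{equation}

\begin{lem}
\label{lem:summand}
Let $\lambda \in \bX_s$ and $\nu \in \bX^+$. Then $T(\lambda^{[s]}+p^s\nu)$ is a direct summand of $T(\lambda^{[s]}) \otimes T(\nu)^{(s)}$, which is a direct summand of $B_\lambda \otimes T(\nu)^{(s)}$. Moreover $L(\lambda)$ occurs in the $G_s$-socle and in the $G_s$-head of $T(\lambda^{[s]}+p^s\nu)$. In particular,
\begin{equation}
\label{eqn:head}
\sH_s(T(\lambda^{[s]}),L(\lambda)) \cong \bk.
\end{equation}
\end{lem}

\begin{proof}
The tensor products are tilting by Lemma~\ref{lem:classes}\eqref{it:cl2}, so the first claim follows by considering highest weights.

Let $H \subset G$ be the maximal torus. As a $G_sH$-module, $T(\lambda^{[s]}+p^s\nu)$ is injective. It is thus a direct sum of injective hulls of modules $L(\mu) \otimes p^s\eta$, with $\mu \in \bX_s$ and $\eta$ a weight. Such a hull is also the projective cover of its socle, and its highest weight is $\mu^{[s]}+p^s\eta$; see~\cite[\S\S II.11.3--11.6]{jan}. For one of the summands this weight equals $\lambda^{[s]}+p^s\nu$, and then $\mu=\lambda$.

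Finally, the left-hand side of~\eqref{eqn:head} is a nonzero summand of $\sH_s(B_\lambda,L(\lambda)) \cong \bk$.
\end{proof}

\section{Verlinde categories and multiplicity functors}
\label{sec:categories}

\subsection{Negligible morphisms}
\label{ss:negligible}

Call an invariant vector of a $G$-module $E$ \emph{negligible} if it is killed by every invariant linear form on $E$. Any morphism of $G$-modules sends negligible vectors to negligible vectors. A split injection also sends non-negligible vectors to non-negligible vectors. If $E$ is tilting, the quotient of $E^G$ by the negligible vectors is $\Hom_{\Ver_p(G)}(\one,E)$.

Let $r \geq 0$, $P \in \cP_r$ and $Y \in \cA_r$. The module $\sH_r(P,Y)$ is tilting by Lemma~\ref{lem:classes}\eqref{it:cl3}. We call a morphism $P \to Y$ of $G$-modules \emph{$r$-negligible} if it is a negligible vector of $\sH_r(P,Y)$. The quotient of $\Hom_G(P,Y)$ by these morphisms is
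\[
\Hom_r(P,Y) := \Hom_{\Ver_p(G)}(\one,\sH_r(P,Y)).
\]
Composition with a $G$-morphism and tensoring with an object of $\cA_r$ induce $G$-morphisms between the modules $\sH_r(-,-)$. These operations therefore preserve $r$-negligible morphisms.

We obtain a quotient $\oP_r$ of $\cP_r$, with morphism spaces $\Hom_r(-,-)$. It is a Krull--Schmidt category with an action of $\cA_r$. It also has an associative and symmetric tensor product, in general without unit. Its indecomposable objects are the $T(\kappa)$ with $\kappa$ in
\[
\Gamma_r := \{\kappa \in \sigma_r+\bX^+ \mid \text{$T(\kappa)$ is nonzero in $\oP_r$}\},
\]
and these are pairwise nonisomorphic. For $r=0$ we have $\oP_0=\Ver_p(G)$ and $\Gamma_0=\Lambda$.

Let $s \leq r$ and $P \in \cP_s$. The functor $Q \mapsto P \otimes Q^{(s)}$ induces $G$-morphisms from $\sH_{r-s}(Q,Q')$ to $\sH_r(P \otimes Q^{(s)},P \otimes Q'^{(s)})$. It therefore descends to a functor $\oP_{r-s} \to \oP_r$. By~\eqref{eqn:H2}, for $Q \in \cP_{r-s}$ and $Y \in \cA_r$ we have
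\begin{equation}
\label{eqn:adj}
\Hom_r(P \otimes Q^{(s)},Y) \cong \Hom_{r-s}(Q,\sH_s(P,Y)).
\end{equation}

\begin{lem}
\label{lem:finite}
For $Y \in \cA_r$, only finitely many $\kappa \in \Gamma_r$ satisfy $\Hom_r(T(\kappa),Y) \neq 0$.
\end{lem}

\begin{proof}
This is clear if $r=0$. Otherwise take $s=r$ and write $\kappa=\lambda^{[r]}+p^r\nu$. If the space is nonzero, then Lemma~\ref{lem:summand} and~\eqref{eqn:adj} show that $T(\nu)$ is a simple summand of $\sH_r(B_\lambda,Y)$ in $\Ver_p(G)$. This leaves finitely many pairs $(\lambda,\nu)$.
\end{proof}

\begin{lem}
\label{lem:separation}
Let $f : P \to P'$ be a morphism in $\cP_r$ which is not $r$-negligible. Then the identity of $\St_r$ factors through $f \otimes \id_{P^* \otimes \St_r}$.
\end{lem}

\begin{proof}
Put $Y=P' \otimes P^*$, and let $g : \bk \to Y$ correspond to $f$. The coevaluation of $\St_r$ gives a morphism $Y \to Y \otimes \St_r \otimes \St_r^*$. With $\St_r$ in place of $Y$, this morphism is split by contracting the first and third factors. Since $Y$ is a summand of some $T \otimes \St_r$, it is a split injection for $Y$ as well.

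Applying $\sH_r(\bk,-)$, we find that the map
\[
\sH_r(\bk,Y) \to E:=\sH_r(\St_r,Y \otimes \St_r), \qquad y \mapsto y \otimes \id,
\]
is a split injection. So $g \otimes \id$ is a non-negligible vector of $E$, and it spans a direct summand. By (S1), the morphism $g \otimes \id : \St_r \to Y \otimes \St_r$ is then a split injection. It factors through $f \otimes \id_{P^* \otimes \St_r}$.
\end{proof}

\subsection{The abelian categories}
\label{ss:V}

We define
\[
\sV_r = \Ver_{p^{r+1}}(G)
\]
to be the category of contravariant $\bk$-linear functors from $\oP_r$ to finite-dimensional vector spaces that vanish on all but finitely many indecomposable objects. This is an abelian category whose objects have finite length. By Lemma~\ref{lem:finite} there is a functor
\[
\sF_r : \cA_r \to \sV_r, \qquad \sF_r(Y)=\Hom_r(-,Y).
\]
By Yoneda's lemma, $\sV_r$ has enough projectives, and $\sF_r$ identifies $\oP_r$ with the subcategory of projective objects.

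The simple objects of $\sV_r$ are the heads $\sD_r(\kappa)$ of the objects $\sF_r(T(\kappa))$, for $\kappa \in \Gamma_r$. The multiplicity of $\sD_r(\kappa)$ in an object $M$ is $\dim M(T(\kappa))$. We identify $\sV_0$ with the semisimple tensor category $\oP_0$.

\begin{rmk}
If $p \geq h$ then $T(\nu)$ is simple for $\nu \in \Lambda$. A negligible vector of a tilting module then lies in a sum $N$ of summands $T(\eta)$ with $\eta \notin \Lambda$. Hence an $r$-negligible morphism $P \to P'$ factors through a module $P \otimes N^{(r)}$, which is zero in $\oP_r$. So $\oP_r$ is the quotient of $\cP_r$ by the thick ideal generated by the modules $\St_r \otimes T(\eta)^{(r)}$ with $\eta \notin \Lambda$. We thus recover the categories of~\cite{beo,cou,new}.
\end{rmk}

The rigid monoidal category $\cA_r$ acts on $\sV_r$ by
\[
(M \otimes Y)(P) := M(P \otimes Y^*).
\]
The functor $- \otimes Y$ is exact, and $- \otimes Y^*$ is its left and right adjoint. By~\eqref{eqn:H1} we have $\sF_r(Y') \otimes Y \cong \sF_r(Y' \otimes Y)$. This also shows that $- \otimes Y$ preserves the finiteness condition and the class of projective objects.

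Every object of $\cP_r$ is a summand of $P \otimes \St_r$ for some $P \in \cP_r$. So $- \otimes \St_r$ kills no nonzero object, and therefore
\begin{equation}
\label{eqn:faithful}
\text{the exact functor $- \otimes \St_r : \sV_r \to \sV_r$ is faithful.}
\end{equation}

The next lemma will be needed only in~\S\ref{ss:comparison}.

\begin{lem}
\label{lem:injective}
For $M \in \sV_r$ and $P \in \cP_r$ we have $\Hom(M,\sF_r(P)) \cong M(P)^*$.
\end{lem}

\begin{proof}
Since $G$ has no nontrivial character, a nonzero integral in the distribution algebra of $G_r$ is $G$-invariant, and hence two-sided. For a $G$-module which is projective over $G_r$, this integral induces a natural $G$-isomorphism from the $G_r$-coinvariants to the $G_r$-invariants. Thus $\sH_r(P',P) \cong \sH_r(P,P')^*$, naturally in $P' \in \cP_r$.

As $\Ver_p(G)$ is semisimple, we get $\Hom_r(P',P) \cong \Hom_r(P,P')^*$. This is the claim for projective $M$. The general case follows by taking a projective presentation.
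\end{proof}

\subsection{Multiplicity functors}

Let $s \leq r$ and $P \in \cP_s$. We define an exact functor
\[
\sm_P : \sV_r \to \sV_{r-s}, \qquad \sm_P(M)(Q) := M(P \otimes Q^{(s)}).
\]
It plays the role of $\Hom_{G_s}(P,-)$. From~\eqref{eqn:adj} and the definitions we get natural isomorphisms
\begin{align}
\label{eqn:m1}
\sm_P(\sF_r(Y)) &\cong \sF_{r-s}(\sH_s(P,Y)) && (Y \in \cA_r),\\
\label{eqn:m2}
\sm_P(M \otimes Y^{(s)}) &\cong \sm_P(M) \otimes Y && (Y \in \cA_{r-s}).
\end{align}
The first one shows that $\sm_P$ does take values in $\sV_{r-s}$. For $\lambda \in \bX_s$ we abbreviate $\sm_{B_\lambda}$ to $\sm_\lambda$.

\subsection{Frobenius functors}

For $P \in \cP_r$ set $P_s:=\sH_s(P,\bk)^*$. This is the untwisted module of $G_s$-coinvariants of $P$, and it lies in $\cP_{r-s}$ by Lemma~\ref{lem:classes}. Taking coinvariants gives $G$-morphisms $\sH_r(P,P') \to \sH_{r-s}(P_s,P'_s)$, and so a functor $\oP_r \to \oP_{r-s}$. We define an exact functor
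\[
\Fr^s : \sV_{r-s} \to \sV_r, \qquad \Fr^s(N)(P) := N(P_s).
\]
Since $\sH_r(P,Y^{(s)}) \cong \sH_{r-s}(P_s,Y)$, we have a natural isomorphism
\begin{equation}
\label{eqn:Fr}
\Fr^s(\sF_{r-s}(Y)) \cong \sF_r(Y^{(s)}) \qquad (Y \in \cA_{r-s}).
\end{equation}
In particular $\Fr^s$ takes values in $\sV_r$. We write $\Fr=\Fr^1$.

\section{The Steinberg formula}
\label{sec:Steinberg}

\subsection{Statement}

By a tensor category we mean a locally finite $\bk$-linear abelian rigid monoidal category with $\End(\one)=\bk$, as in~\cite{egno}. Its unit object is simple~\cite[Theorem~4.3.8]{egno}. The following proposition gives a meaning to the tensor products in the main theorem.

\begin{prop}
\label{prop:tensor}
The category $\sV_r$ has the structure of a symmetric tensor category, such that $\sF_r$ is symmetric monoidal and $M \otimes \sF_r(Y) \cong M \otimes Y$ naturally in $M \in \sV_r$ and $Y \in \cA_r$. The functors $\Fr^s$ are symmetric monoidal.
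\end{prop}

Theorem~\ref{thm:intro} is the case $s=1$ of the next statement. (For $r=0$ it only restates the description of $\Ver_p(G)$, with $\sL_0(\nu)=\sF_0(T(\nu))$.)

\begin{thm}
\label{thm:main}
Let $1 \leq s \leq r$.
\begin{enumerate}
\item
\label{it:main1}
The objects $\sF_r(P_r(\mu))$, for $\mu \in \Pi_r$, form a complete and irredundant list of the indecomposable projective objects of $\sV_r$. We denote their heads by $\sL_r(\mu)$.
\item
\label{it:main2}
For $\lambda \in \bX_s$, the functor $\sL_r(\lambda) \otimes \Fr^s(-) : \sV_{r-s} \to \sV_r$ is fully faithful, and
\[
\sL_r(\lambda) \otimes \Fr^s(\sL_{r-s}(\mu)) \cong \sL_r(\lambda+p^s\mu) \qquad \text{for all $\mu \in \Pi_{r-s}$.}
\]
\end{enumerate}
\end{thm}

The two proofs are interleaved. The case $s=r$ only involves the action of tilting modules on $\sV_r$, and we treat it first. We use it to prove Proposition~\ref{prop:tensor}, and then return to general $s$.

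\subsection{Preliminaries}
\label{ss:prelim}

In this subsection we fix $1 \leq s \leq r$, and we assume that $\sV_{r-s}$ is known to be a tensor category with unit $\one=\sF_{r-s}(\bk)$. The following lemma replaces Conjecture~\ref{conj:TMC}.

\begin{lem}
\label{lem:key}
For each $\lambda \in \bX_s$ there is a simple object $\sS_\lambda \in \sV_r$ such that $\sm_\lambda(\sS_\lambda) \cong \one$, and such that $\sm_\mu(\sS_\lambda)=0$ for all $\mu$ in
\[
J:=\{\mu \in \bX_s \mid \mu \neq \lambda,\ \hgt(\mu) \geq \hgt(\lambda)\}.
\]
\end{lem}

\begin{proof}
The algebra $A=\sH_s(B_\lambda,B_\lambda)$ acts on $\sH_s(L(\lambda),B_\lambda)$, which is the trivial $G$-module $\bk$ by Lemma~\ref{lem:triangular}. This action is a $G$-equivariant algebra homomorphism $A \to \bk$. Let $R_\lambda$ be its kernel. It is a two-sided ideal, and $A=\bk \cdot \id \oplus R_\lambda$ as $G$-modules. For $\mu \in J$ let $R_\mu=\sH_s(B_\mu,B_\lambda)$.

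All these modules are tilting by Lemma~\ref{lem:classes}\eqref{it:cl3}. Evaluation is therefore a morphism of tilting modules
\[
e : \bigoplus_{\mu \in J \cup \{\lambda\}} B_\mu \otimes R_\mu^{(s)} \to B_\lambda.
\]
Let $C$ be the cokernel of $\sF_r(e)$. By~\eqref{eqn:m1} and~\eqref{eqn:H1}, for $\eta \in \bX_s$ the object $\sm_\eta(C)$ is the cokernel of $\sF_{r-s}(c_\eta)$, where
\[
c_\eta : \bigoplus_{\mu \in J \cup \{\lambda\}} \sH_s(B_\eta,B_\mu) \otimes R_\mu \to \sH_s(B_\eta,B_\lambda)
\]
is given by composition.

If $\eta \in J$, then $c_\eta$ has the $G$-equivariant section $f \mapsto \id_{B_\eta} \otimes f$. Hence $\sm_\eta(C)=0$.

Now let $\eta=\lambda$. For $\mu \in J$ we have $\sH_s(L(\lambda),B_\mu)=0$ by Lemma~\ref{lem:triangular}. So every $G_s$-endomorphism of $B_\lambda$ that factors through $B_\mu$ lies in $R_\lambda$. Since $R_\lambda$ is an ideal, it follows that $c_\lambda$ takes values in $R_\lambda$. As a map to $R_\lambda$, it has the section $f \mapsto \id_{B_\lambda} \otimes f$. Thus $c_\lambda$ is a split surjection onto a summand of $A$ with complement $\bk$. We conclude that $\sm_\lambda(C) \cong \sF_{r-s}(\bk)=\one$.

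The functor $\sm_\lambda$ is exact and $\one$ is simple. So exactly one composition factor of $C$ is not killed by $\sm_\lambda$, and we take it for $\sS_\lambda$. It has the required properties, because all the $\sm_\mu$ are exact.
\end{proof}

Suppose in addition that we are given a $\bk$-bilinear functor $\star : \sV_r \times \sV_{r-s} \to \sV_r$ with the following properties.
\begin{enumerate}
\item[(A1)]
For $N \in \sV_{r-s}$, the functor $- \star N^*$ is left and right adjoint to $- \star N$.
\item[(A2)]
For $P \in \cP_s$ and $M \in \sV_r$, we have $\sm_P(M \star N) \cong \sm_P(M) \otimes N$, naturally in $N$.
\end{enumerate}

\begin{prop}
\label{prop:abstract}
For $\lambda \in \bX_s$, the functor $\sS_\lambda \star (-)$ is fully faithful. We have
\[
\Gamma_r=\{\lambda^{[s]}+p^s\nu : \lambda \in \bX_s,\ \nu \in \Gamma_{r-s}\},
\]
and $\sS_\lambda \star \sD_{r-s}(\nu) \cong \sD_r(\lambda^{[s]}+p^s\nu)$ for all such $\lambda$ and $\nu$.
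\end{prop}

\begin{proof}
We proceed in four steps.

\textit{Step 1. If $\sm_\lambda(K)=0$, then there is no nonzero morphism between $K$ and $\sS_\lambda \star N$, in either direction.}
By (A2), the exact functor $\sm_\lambda$ kills $K \star N^*$. So $\sS_\lambda$ is not a composition factor of $K \star N^*$, and the claim follows from (A1).

\textit{Step 2. The functor $\sS_\lambda \star (-)$ is fully faithful and preserves simple objects.}
By (A2), the functor $N \mapsto \sm_\lambda(\sS_\lambda \star N)$ is isomorphic to the identity. Hence the composition
\[
\Hom(N,N') \to \Hom(\sS_\lambda \star N,\sS_\lambda \star N') \to \Hom\bigl(\sm_\lambda(\sS_\lambda \star N),\sm_\lambda(\sS_\lambda \star N')\bigr)
\]
is bijective. If $f$ is in the kernel of the second map, then $\sm_\lambda$ kills the image of $f$, so $f=0$ by Step~1. The first map is therefore bijective.

Now let $N$ be simple, and let $K \subset \sS_\lambda \star N$ be a subobject. Since $\sm_\lambda(\sS_\lambda \star N) \cong N$ is simple, $\sm_\lambda$ kills either $K$ or the quotient by $K$. By Step~1, one of these two objects is zero. So the nonzero object $\sS_\lambda \star N$ is simple.

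\textit{Step 3. Determination of the label.}
Let $\nu \in \Gamma_{r-s}$. By Step~2 we have $\sS_\lambda \star \sD_{r-s}(\nu) \cong \sD_r(\kappa)$ for some $\kappa \in \Gamma_r$. Write $\kappa=\mu^{[s]}+p^s\eta$ as in~\eqref{eqn:kappa}. By (A2),
\[
\sD_r(\kappa)\bigl(B_\lambda \otimes T(\nu)^{(s)}\bigr) \cong \sD_{r-s}(\nu)(T(\nu)) \neq 0.
\]
Hence $T(\kappa)$ is a direct summand of the $G$-module $B_\lambda \otimes T(\nu)^{(s)}$. By Lemma~\ref{lem:summand}, $L(\mu)$ then lies in the $G_s$-socle of $B_\lambda$. By Lemma~\ref{lem:triangular}, either $\mu=\lambda$ or $\hgt(\mu)>\hgt(\lambda)$.

On the other hand $T(\kappa)$ is a summand of $B_\mu \otimes T(\eta)^{(s)}$, so
\[
\bigl(\sm_\mu(\sS_\lambda) \otimes \sD_{r-s}(\nu)\bigr)(T(\eta)) \cong \sD_r(\kappa)\bigl(B_\mu \otimes T(\eta)^{(s)}\bigr) \neq 0.
\]
In particular $\sm_\mu(\sS_\lambda) \neq 0$, which excludes $\hgt(\mu)>\hgt(\lambda)$ by Lemma~\ref{lem:key}. Thus $\mu=\lambda$. The last display now says that $\sD_{r-s}(\nu)(T(\eta)) \neq 0$, so $\eta=\nu$.

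\textit{Step 4. Description of $\Gamma_r$.}
Step~3 shows that $\lambda^{[s]}+p^s\nu \in \Gamma_r$ when $\nu \in \Gamma_{r-s}$. Conversely, suppose that $\nu \in \sigma_{r-s}+\bX^+$ is not in $\Gamma_{r-s}$. Then $B_\lambda \otimes T(\nu)^{(s)}$ is zero in $\oP_r$, and so is its summand $T(\lambda^{[s]}+p^s\nu)$. In view of~\eqref{eqn:kappa}, this completes the proof.
\end{proof}

\subsection{The case \texorpdfstring{$s=r$}{s=r}}
\label{ss:top}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:main1}]
The category $\sV_0=\Ver_p(G)$ is a tensor category whose objects are tilting modules. For such a module $T$ and $M \in \sV_r$, set $M \star T:=M \otimes T^{(r)}$. By~\S\ref{ss:negligible}, negligible morphisms of tilting modules act by zero. So this defines a bifunctor $\sV_r \times \sV_0 \to \sV_r$. It satisfies (A1) by~\S\ref{ss:V} and (A2) by~\eqref{eqn:m2}. Proposition~\ref{prop:abstract} gives
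\[
\Gamma_r=\{\lambda^{[r]}+p^r\nu : \lambda \in \bX_r,\ \nu \in \Lambda\},
\]
which is the assertion.
\end{proof}

The same proposition shows that the simple objects of $\sV_r$ are the
\begin{equation}
\label{eqn:top}
\sS_\lambda \otimes T(\nu)^{(r)} \cong \sL_r(\lambda+p^r\nu) \qquad (\lambda \in \bX_r,\ \nu \in \Lambda).
\end{equation}
Since $\sV_0$ is semisimple, it follows that for every tilting module $T$
\begin{equation}
\label{eqn:semisimple}
\text{the functor $- \otimes T^{(r)}$ preserves semisimple objects of $\sV_r$.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Let $\mu \in \bX_r$ and $\eta \in \Lambda$. The multiplicity of $T(\mu^{[r]}+p^r\eta)$ as a direct summand of $T(\lambda^{[r]}) \otimes T(\nu)^{(r)}$ is the dimension of
\[
\sL_r(\mu+p^r\eta)\bigl(T(\lambda^{[r]}) \otimes T(\nu)^{(r)}\bigr) \cong \bigl(\sS_\mu \otimes (T(\eta) \otimes T(\nu)^*)^{(r)}\bigr)(T(\lambda^{[r]})).
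\]
This dimension is the multiplicity of $\sL_r(\lambda)$ in $\sS_\mu \otimes (T(\eta) \otimes T(\nu)^*)^{(r)}$. By~\eqref{eqn:top} it vanishes unless $\mu=\lambda$. If $\mu=\lambda$, it is the multiplicity of $\one$ in the object $T(\eta) \otimes T(\nu)^*$ of $\sV_0$. That multiplicity is $1$ if $\eta=\nu$, and $0$ otherwise. Together with Lemma~\ref{lem:summand}, this proves the corollary.
\end{proof}

\subsection{The tensor structure}

We will need a function $\delta : \Tilt(G) \to \mathbb{R}_{\geq 0}$ that is additive and multiplicative, and vanishes exactly on the modules that are zero in $\Ver_p(G)$. For $p \geq h$ one can use the Frobenius--Perron dimension of $\Ver_p(G)$.

For arbitrary $p$, note that the length of $T^{\otimes n}$ in $\Ver_p(G)$ is at most $(\dim T)^n$. By~\cite[Theorem~1.1]{ceo}, a semisimple symmetric tensor category in which lengths of tensor powers grow at most exponentially has a symmetric tensor functor to the fusion category $\Ver_p(\mathrm{SL}_2)$. We let $\delta(T)$ be the Frobenius--Perron dimension of the image of $T$ under such a functor.

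The proof of the following lemma adapts the argument from~\cite{kmmz} mentioned in the introduction.

\begin{lem}
\label{lem:splitting}
For $M \in \sV_r$ and $P \in \cP_r$, the object $M \otimes P$ is projective.
\end{lem}

\begin{proof}
We may assume that $r \geq 1$. Put $Q_\lambda=T(\lambda^{[r]})$ and $Q=\bigoplus_{\lambda \in \bX_r} Q_\lambda$. By Lemma~\ref{lem:summand}, every object of $\cP_r$ is a summand of $Q \otimes T^{(r)}$ for some tilting module $T$. It is therefore enough to show that each $M \otimes Q_\lambda$ is projective.

By Corollary~\ref{cor:intro}, any $P \in \cP_r$ is isomorphic in $\oP_r$ to $\bigoplus_\lambda Q_\lambda \otimes T_\lambda^{(r)}$, for tilting modules $T_\lambda$ that are unique up to isomorphism in $\sV_0$. Let $[P]$ be the column vector $(\delta(T_\lambda))_{\lambda \in \bX_r}$. Then
\[
[P \otimes T^{(r)}]=\delta(T)[P] \qquad \text{and} \qquad [P \otimes Q]=C[P],
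\]
where $C$ is the square matrix with columns $[Q_\lambda \otimes Q]$.

All entries of $C$ are positive. Indeed, Lemma~\ref{lem:separation} applied to $\id_{Q_\lambda}$ shows that $\St_r$ is a summand of $Q_\lambda \otimes Q_\lambda^* \otimes \St_r$. So each $Q_\mu$ is a summand of some $Q_\lambda \otimes Q \otimes T^{(r)}$. By the Perron--Frobenius theorem, there are $c>0$, a positive row vector $u$ and a positive column vector $v$ with $uC=cu$ and $Cv=cv$.

For $N \in \sV_r$ with projective cover $\sF_r(P)$, set $\pi(N)=u[P]$. This function is additive on direct sums and has the following two properties.
\begin{enumerate}
\item[(a)]
The functor $- \otimes T^{(r)}$ preserves projective covers, so $\pi(N \otimes T^{(r)})=\delta(T)\pi(N)$. Indeed, a surjection from a projective object is a cover exactly when it induces bijections on morphisms to semisimple objects. The claim thus follows from~\eqref{eqn:semisimple} by adjunction.
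\item[(b)]
We have $\pi(N \otimes Q) \leq c\,\pi(N)$, with equality only if $\sF_r(P \otimes Q) \to N \otimes Q$ is a projective cover. Indeed, the cover is a summand of $\sF_r(P \otimes Q)$, and $u$ is positive.
\end{enumerate}

Let $w$ be the row vector $(\pi(M \otimes Q_\lambda))_\lambda$. Objects of $\cP_r$ that are zero in $\oP_r$ act by zero on $\sV_r$. So (a) gives $\pi(M \otimes P)=w[P]$ for all $P \in \cP_r$. Hence
\[
\sum_\lambda v_\lambda\, \pi(M \otimes Q_\lambda \otimes Q)=wCv=c\,wv=\sum_\lambda v_\lambda\, c\,\pi(M \otimes Q_\lambda).
\]
Since $v$ is positive, equality holds in (b) for each $N=M \otimes Q_\lambda$.

Fix such an $N$, and choose $f : P' \to P$ in $\cP_r$ such that $\sF_r(f)$ is a minimal projective presentation of $N$. By (b) and (a), the image of $\sF_r(f \otimes \id_Y)$ lies in the radical of its target when $Y=Q \otimes T^{(r)}$. Passing to summands, the same holds for every $Y \in \cP_r$.

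Now $\St_r$ is nonzero in $\oP_r$, because $\sH_r(\St_r,\St_r)=\bk$. So its identity cannot factor through any of the morphisms $f \otimes \id_Y$. By Lemma~\ref{lem:separation} we get $\sF_r(f)=0$, which means that $N$ is projective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tensor}]
Using projective presentations, extend the tensor product of $\oP_r$ to a bifunctor on $\sV_r$ that is right exact in each variable. The associativity and symmetry constraints extend uniquely.

For $P \in \cP_r$, the right exact functors $- \otimes \sF_r(P)$ and $- \otimes P$ agree on projective objects, so they are isomorphic. By symmetry we get $\sF_r(P) \otimes \sF_r(Y) \cong \sF_r(P \otimes Y)$ for $Y \in \cA_r$. Right exactness then gives $M \otimes \sF_r(Y) \cong M \otimes Y$ for all $M$.

In particular $\sF_r(\bk)$ is a unit object, and $\sF_r(Y) \otimes \sF_r(Y') \cong \sF_r(Y \otimes Y')$. By~\eqref{eqn:faithful}, the compatibility of these isomorphisms with the constraints can be tested after tensoring with $\St_r$. All objects involved are then projective, and the diagrams are images of commutative diagrams in $\cP_r$. So $\sF_r$ is symmetric monoidal. Again by~\eqref{eqn:faithful}, $\End(\one)$ embeds in $\End(\sF_r(\St_r))=\bk$.

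Let $N_\bullet$ be a short exact sequence in $\sV_r$. By Lemma~\ref{lem:splitting}, the sequence $N_\bullet \otimes \St_r$ splits. So $M \otimes N_\bullet \otimes \St_r$ is exact for every $M$, and $M \otimes N_\bullet$ is exact by~\eqref{eqn:faithful}. The tensor product is thus exact in each variable.

In this situation, the cokernel of a morphism $f$ between dualizable objects is dualizable, with dual the kernel of $f^*$. The projective objects are dualizable because $\sF_r$ is monoidal. Hence $\sV_r$ is rigid.

Finally, the bifunctors $\Fr^s(-) \otimes \Fr^s(-)$ and $\Fr^s(- \otimes -)$ are right exact in each variable. By~\eqref{eqn:Fr} they are identified on projective objects, compatibly with the constraints. This identification extends to all objects. We also have $\Fr^s(\one) \cong \one$ by~\eqref{eqn:Fr}.
\end{proof}

\subsection{The case of general \texorpdfstring{$s$}{s}}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:main2}]
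By Proposition~\ref{prop:tensor}, the standing assumption of~\S\ref{ss:prelim} holds. Set $M \star N:=M \otimes \Fr^s(N)$.

Property (A1) holds because a monoidal functor preserves duals. Both sides of (A2) are right exact in $N$. By~\eqref{eqn:Fr} and~\eqref{eqn:m2} they are naturally isomorphic on projective objects, so (A2) holds too. We can therefore apply Proposition~\ref{prop:abstract}.

Let $\lambda \in \bX_s$, and let $\mu=\mu_0+p^{r-s}\nu$ with $\mu_0 \in \bX_{r-s}$ and $\nu \in \Lambda$. Since $\sigma_r=\sigma_s+p^s\sigma_{r-s}$, we have
\[
\lambda^{[s]}+p^s\bigl(\mu_0^{[r-s]}+p^{r-s}\nu\bigr)=(\lambda+p^s\mu_0)^{[r]}+p^r\nu.
\]
So the proposition says that $\sS_\lambda \otimes \Fr^s(-)$ is fully faithful and that
\begin{equation}
\label{eqn:final}
\sS_\lambda \otimes \Fr^s(\sL_{r-s}(\mu)) \cong \sL_r(\lambda+p^s\mu).
\end{equation}

It remains to identify $\sS_\lambda$. The unit of $\sV_{r-s}$ is simple. It is nonzero on $P_{r-s}(0)$, trivially if $s=r$ and by~\eqref{eqn:head} otherwise. Hence it is $\sL_{r-s}(0)$. Taking $\mu=0$ in~\eqref{eqn:final} gives $\sS_\lambda \cong \sL_r(\lambda)$.
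\end{proof}

\subsection{Comparison with simple \texorpdfstring{$G$}{G}-modules}
\label{ss:comparison}

The first case below recovers the description of simple objects in~\cite{new}. The second rests on the fact that tensoring with a large Steinberg module splits extensions. Sobaje~\cite{sob} used large Steinberg modules in a similar way to remove Conjecture~\ref{conj:TMC} from character formulas.

\begin{prop}
\label{prop:comparison}
Let $r \geq 1$ and $\lambda \in \bX_r$. Assume that one of the following conditions is satisfied:
\begin{enumerate}
\item
\label{it:cmp1}
Conjecture~\ref{conj:TMC} holds for $G$ and $r$;
\item
\label{it:cmp2}
$\lambda \in \bX_s$ for some $1 \leq s \leq r$ with $p^r \geq 2(p^s-1)(h-1)$.
\end{enumerate}
Then $L(\lambda) \in \cA_r$ and $\sF_r(L(\lambda)) \cong \sL_r(\lambda)$.
\end{prop}

For $p \geq h$ and $r \geq 3$, condition~\eqref{it:cmp2} holds for all $\lambda \in \bX_{r-2}$.

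\begin{proof}
In case~\eqref{it:cmp1} we have $L(\lambda) \in \cA_r$ by~\cite{kn}. The module $\sH_r(T(\mu^{[r]}),L(\lambda))$ is $\bk$ if $\mu=\lambda$ and is zero otherwise. By~\eqref{eqn:Donkin} and~\eqref{eqn:adj}, the value of $\sF_r(L(\lambda))$ is one-dimensional on $P_r(\lambda)$ and zero on all other indecomposable objects. This proves the claim.

Now assume~\eqref{it:cmp2}. Let $Y$ be a subquotient of $B_\lambda$, or the dual of one. Its weights $\gamma$ satisfy $|\langle \gamma,\alpha^\vee \rangle| \leq 2(p^s-1)(h-1) \leq p^r$ for all roots $\alpha$. So each weight $\sigma_r+\gamma$ is either dominant, or pairs to $-1$ with a simple coroot. By the tensor identity, Kempf's theorem and~\cite[Proposition~II.5.4]{jan}, the module $\St_r \otimes Y$ has a good filtration. Hence all subquotients of $B_\lambda$ lie in $\cA_r$.

Lemma~\ref{lem:triangular} provides a surjection $B_\lambda \to L(\lambda)$ and an injection $L(\lambda) \to B_\lambda$. Short exact sequences of tilting modules split, so both maps split after tensoring with $\St_r$. By~\eqref{eqn:faithful}, $\sF_r(L(\lambda))$ is both a quotient and a subobject of $\sF_r(B_\lambda)$.

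Let $K$ be a subobject or a quotient of $\sF_r(B_\lambda)$ with $\sm_\lambda(K)=0$. Put $P=B_\lambda \otimes \St_{r-s}^{(s)}$ and $K'=K \otimes \St_{r-s}^{(s)}$. Then $K'$ is a subobject or a quotient of $\sF_r(P)$, and $K'(P)=0$ by~\eqref{eqn:m2}. By Lemma~\ref{lem:injective} or Yoneda's lemma, $K'=0$. Hence $K=0$ by~\eqref{eqn:faithful}.

We have $\sm_\lambda(\sF_r(L(\lambda))) \cong \one$ by~\eqref{eqn:m1} and Lemma~\ref{lem:triangular}. As in Step~2 of the proof of Proposition~\ref{prop:abstract}, it follows that $\sF_r(L(\lambda))$ is simple. It is nonzero on $P_r(\lambda)$ by~\eqref{eqn:head}, so it is $\sL_r(\lambda)$.
\end{proof}

\subsection{An example}
\label{ss:example}

Let $G$ be of type $\mathrm{G}_2$ and let $p=2$. By~\cite{bnps2}, the module $T(2\rho)=P_1(0)$ is decomposable over $G_1$. The trivial module occurs once in its $G_1$-head by~\eqref{eqn:head}. So there is a nonzero $\mu \in \bX_1$ with
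\[
E:=\sH_1(T(2\rho),L(\mu)) \neq 0.
\]
By (S1) and the indecomposability of $T(2\rho)$ over $G$, we have $\mu \neq \rho$. Thus $\mu$ is a fundamental weight. The only dominant weight $\gamma$ with $2\gamma \leq \mu$ is then $0$. By Lemma~\ref{lem:triangular}, all composition factors of $E$ are trivial, so $G$ acts trivially on $E$.

In rank two, $\St_1 \otimes L(\mu)$ is tilting for every restricted $\mu$~\cite{bnps1}. Hence $\sF_1(L(\mu))$ is defined. It is nonzero on both $P_1(\mu)$ and $P_1(0)$. \emph{The restricted simple module $L(\mu)$ therefore does not remain simple in $\Ver_4(G)$.}

Next let $r \geq 4$. Then $\sF_r(L(\mu)) \cong \sL_r(\mu)$ by Proposition~\ref{prop:comparison}\eqref{it:cmp2}. By~\eqref{eqn:adj},
\[
\sL_r(\mu)\bigl(T(2\rho) \otimes P_{r-1}(0)^{(1)}\bigr) \cong \Hom_{r-1}(P_{r-1}(0),E) \neq 0.
\]
So $T(2\rho) \otimes P_{r-1}(0)^{(1)}$ has the summand $P_r(\mu)$ in addition to $P_r(0)$. \emph{Donkin's formula for the first Frobenius twist therefore fails even in $\Ver_{2^{r+1}}(G)$.} Theorem~\ref{thm:intro} holds nevertheless, and in this case it cannot be obtained by factoring the projective objects or by transporting all the restricted simple $G$-modules.

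\end{document}
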